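\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dG}{d\Gamma}
\newcommand{\hh}{\mathfrak h}

\begin{document}

\title{Exact Bose statistics for a composite photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct photon operators of helicity $\pm1$ which are bilinear in fermion operators and obey the Bose commutation relations exactly. The constituents are massless fermions of all half-odd helicities, with discretely normalized momenta. All one-mode solutions are classified. We then show, for bilinears with bounded kernels, that both features of the model are needed. Collinear constituents of spin at most $s$ obey the Bose rule for at most $2s$ photons in a mode, and this number is attained. If rotations act continuously, no multiplet of non-zero angular momentum is exactly Bose, whatever the number, masses and spins of the constituents. For collinear spin-$1/2$ neutrinos, neither masses nor bi-orthonormal anticommutation relations restore the statistics.
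\end{abstract}

\section{Introduction}

De Broglie~\cite{deB} proposed that the photon is a neutrino pair. Jordan~\cite{Jordan} added ``Raman'' terms, which transfer the momentum of the photon to a neutrino already present. He obtained exact Bose relations, but not for transverse waves~\cite{BBT}. Pryce~\cite{Pryce} showed that the statistics and the polarization are in conflict. Berezinskii~\cite{Ber} derived this from five conditions, which are reproduced in~\cite{Spec}:
\begin{itemize}
\item[(B1)] a rotation by $\theta$ about the momentum multiplies the neutrino operators by $e^{\pm i\theta/2}$;
\item[(B2)] these operators obey the canonical anticommutation relations;
\item[(B3)] there are two circularly polarized photons, with the phases $e^{\pm i\theta}$;
\item[(B4)] there are two linearly polarized photons, which are combinations of them;
\item[(B5)] in both pairs, the annihilation operator of one photon commutes with the creation operator of the other (``genuine neutrality'').
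\end{itemize}
Most later work accepts this verdict and uses approximate bosons~\cite{Perkins,BDP}. For operators made of pair terms alone, the deviation from Bose statistics has been bounded through the entanglement of the pair~\cite{COW} and described by deformed oscillators~\cite{GKM}.

Dvoeglazov~\cite{Dv} expressed the classical potentials and strengths through bilinears of second-type spinors. He also listed five ways in which the proof of~\cite{Ber} might fail: massive neutrinos, bi-orthonormal states, a massive photon, another definition of linear polarization, and the removal of (B5). Whether any of them gives an exactly Bose photon was left open. Here we pass from classical amplitudes to operators and answer three questions: 1)~does a bilinear transverse photon with exact statistics exist at all? 2)~how many photons can constituents of a given spin carry? 3)~can masses, an indefinite metric or non-collinear motion take the place of spin?

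\section{Quantum Fields for a Composite Photon}

Let $\hh$ be the one-particle Hilbert space of all constituents. It contains particles and antiparticles together, so that Dirac and Majorana fields are treated alike. Let $\psi_i^\dagger$ be the creation operators of an orthonormal basis and $\Omega$ the vacuum. By a \emph{bilinear} we mean an operator
\begin{equation}\label{bil}
B^\dagger=\Pi^\dagger(K)+\dG(T),\qquad
\Pi^\dagger(K)=\tfrac12\sum K_{ij}\psi_i^\dagger\psi_j^\dagger,\qquad
\dG(T)=\sum T_{ij}\psi_i^\dagger\psi_j .
\end{equation}
The pair kernel $K=-K^t$ is Hilbert--Schmidt, which says that $B^\dagger\Omega$ is normalizable. The Raman kernel $T$ is bounded. These two assumptions hold throughout. Constants and $\psi\psi$ terms are absent because the adjoint $B$ must annihilate $\Omega$. Operator identities are understood on vectors with finitely many fermions.

The formulas of Appendix A give
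\begin{equation}\label{comm}
[B,B^\dagger]=\tfrac12\tr K^*K+\dG(T^*T-TT^*-KK^*)
+\bigl\{\Pi^\dagger(T^*K+K\overline T)+\text{h.c.}\bigr\}.
\end{equation}
Hence $[B,B^\dagger]=1$ if and only if
\begin{equation}\label{cond}
\tr K^*K=2,\qquad T^*T-TT^*=KK^*,\qquad T^*K+K\overline T=0 .
\end{equation}

We now take massless fermions $a(p,j)$ and antifermions $c(p,j)$ of every helicity $j=\pm\frac12,\pm\frac32,\dots$. Here $p$ is a forward null vector, and the anticommutators are Kronecker symbols. An element $(\Lambda,x)$ of the Poincar\'e group acts in the Wigner form
\begin{equation}\label{wig}
a^\dagger(p,j)\mapsto e^{i(\Lambda p)\cdot x+ij\theta(\Lambda,p)}\,a^\dagger(\Lambda p,j),
\end{equation}
and likewise on $c^\dagger$. Choose two-spinors with $\kappa(p)\kappa(p)^\dagger=p^0+\boldsymbol\sigma\cdot\mathbf p$ and $\kappa(\lambda p)=\sqrt\lambda\,\kappa(p)$. The angle is then defined by $\Lambda\kappa(p)=e^{i\theta/2}\kappa(\Lambda p)$, so it depends on $p$ only through its direction. Charge conjugation $C$ exchanges $a$ and $c$.

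For a forward null vector $k$ and $h=\pm1$ put
\[
a_n=a\bigl((n+\tfrac12)k,\,(n+\tfrac12)h\bigr),\qquad
c_n=c\bigl((n+\tfrac12)k,\,(n+\tfrac12)h\bigr),\qquad n=0,1,\dots,
\]
and define
\begin{equation}\label{model}
B^\dagger(k,h)=a_0^\dagger c_0^\dagger+\sum_{n=0}^\infty\bigl(a_{n+1}^\dagger a_n-c_{n+1}^\dagger c_n\bigr).
\end{equation}
The first term is de Broglie's pair: two spin-$1/2$ neutrinos, each of momentum $k/2$. The sum has the form of Jordan's Raman terms, that is, of the one-dimensional chiral current~\cite{Jordan,ML}. The new point is that each step raises the helicity together with the momentum.

\begin{theorem}\label{t1}
The operators (\ref{model}) obey
\begin{equation}\label{ccr}
[B(k,h),B^\dagger(k',h')]=\delta_{kk'}\delta_{hh'},\qquad [B(k,h),B(k',h')]=0,\qquad B(k,h)\Omega=0 .
\end{equation}
They transform according to (\ref{wig}) with momentum $k$ and helicity $h$, and $CB^\dagger C^{-1}=-B^\dagger$.
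\end{theorem}

\begin{proof}
The fermion mode $(p,j)$ occurs in exactly one of the operators, the one with $k=p/|j|$ and $h=\operatorname{sign}j$. Even operators built from disjoint sets of modes commute, so only $k=k'$, $h=h'$ remains. The kernel $T$ is the unilateral shift on the $a_n$ and minus this shift on the $c_n$. Thus $T^*T-TT^*$ is the projection onto the two modes $a_0,c_0$, which equals $KK^*$. Also $T^*K=0$, and so $K\overline T=-(T^*K)^t=0$. This is (\ref{cond}).

All modes in (\ref{model}) have the same direction and hence the same Wigner angle. Every term therefore acquires the phase $e^{i(\Lambda k)\cdot x+ih\theta}$. Every term changes sign, or is exchanged with the negative of another, under $a\leftrightarrow c$.
\end{proof}

For example, $(B^\dagger)^2\Omega=(a_1^\dagger c_0^\dagger-a_0^\dagger c_1^\dagger)\Omega$ has the squared norm $2$. The exclusion principle removes the term with two pairs, and the spin-$3/2$ modes supply exactly the missing norm. The linear polarizations are unitary combinations of $B(k,\pm1)$, so they obey (\ref{ccr}) too. Thus (B2)--(B5) hold in the discrete normalization, while (B1) is enlarged to all half-odd helicities.

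To obtain the fields, let $\mathbf k\neq0$ run over the modes of a periodic box of volume $V$ and set
\begin{equation}\label{field}
A^\mu(x)=\sum_{\mathbf k,h}\frac{\epsilon^\mu(k,h)B(k,h)e^{-ik\cdot x}+\text{h.c.}}{\sqrt{2Vk^0}},\qquad
F^{\mu\nu}=\partial^\mu A^\nu-\partial^\nu A^\mu ,
\end{equation}
with the usual transverse polarization vectors. For $\mathbf k$ along the third axis these are the vectors $u^\mu(\mathbf k,\pm1)$ which are written in~\cite{Dv} as bilinears of two spinors of equal momenta. By (\ref{ccr}), the field $F^{\mu\nu}$ has exactly the equations of motion, the commutators and the vacuum correlation functions of the free Maxwell field in the box.

The form (\ref{model}) is not a matter of choice. Let the energy $E\ge0$ on $\hh$ have no zero eigenvalue, and let $J$ be a component of the angular momentum commuting with $E$.

\begin{theorem}\label{t2}
Let a bilinear $B^\dagger$ raise the energy by $\omega>0$ and $J$ by $h$. Then $[B,B^\dagger]=1$ if and only if
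\begin{equation}\label{gen}
B^\dagger=\sum_\alpha r_\alpha\Bigl[x_{\alpha0}^\dagger y_{\alpha0}^\dagger+\sum_{n\ge0}\bigl(x_{\alpha,n+1}^\dagger x_{\alpha n}+y_{\alpha,n+1}^\dagger y_{\alpha n}\bigr)\Bigr],\qquad
r_\alpha>0,\quad\sum_\alpha r_\alpha^2=1,
\end{equation}
with orthonormal modes $x_{\alpha n},y_{\alpha n}$. Their values of $(E,J)$ are $(\varepsilon_\alpha+n\omega,\ j_\alpha+nh)$ and $(\omega-\varepsilon_\alpha+n\omega,\ h-j_\alpha+nh)$, for some $j_\alpha$ and $0<\varepsilon_\alpha<\omega$.
\end{theorem}

\begin{proof}
That (\ref{gen}) satisfies (\ref{cond}) is checked as above. Conversely, assume (\ref{cond}). The operator $S=KK^*$ is of trace class and commutes with $E$ and $J$. Let $x$ be a joint unit eigenvector with the eigenvalues $r^2>0$, $\varepsilon$, $j$. Then $y=-K\overline x/r$ is a joint unit eigenvector with the eigenvalues $r^2$, $\omega-\varepsilon$, $h-j$. It is orthogonal to $x$ because $K^t=-K$, and $K\overline y=rx$. Splitting off such pairs one by one gives the pair terms of (\ref{gen}), with $\sum r_\alpha^2=1$.

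Both energies in a pair are positive, hence smaller than $\omega$. Since $T^*$ lowers the energy by $\omega$, it annihilates each $z\in\{x_{\alpha0},y_{\alpha0}\}$. Therefore $T^*S=0$ and $ST=0$. From $T^*T=TT^*+S$ we get by induction
\[
T^*T^{n+1}z=r_\alpha^2\,T^nz .
\]
It follows that the vectors $T^nz/r_\alpha^n$ are orthonormal; they are the modes in (\ref{gen}). Their span is invariant under $T$ and $T^*$. On its orthogonal complement $S=0$, so $T$ is normal there. For a normal operator the ranges of $T$ and $T^n$ have the same closure. The range of $T^n$ has energy at least $n\omega$, for every $n$. Hence $T=0$ on the complement.
\end{proof}

The second half of this proof is the standard decomposition of a quasinormal operator~\cite{Brown}. For $h=0$ the ladders need no new spins, which is why Jordan could succeed with unpolarized waves. For $h\ne0$ the values of $J$ are necessarily unbounded.

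\section{How far does the Pryce theorem extend?}

One may object that operator identities ask for too much, since only states made of photons matter. We therefore say, in the spirit of~\cite{GKM}, that a mode \emph{obeys the Bose rule up to $n$} if
\begin{equation}\label{rule}
B(B^\dagger)^m\Omega=m\,(B^\dagger)^{m-1}\Omega,\qquad m=1,\dots,n .
\end{equation}
With $\Delta=[B,B^\dagger]-1$ this is equivalent to
\begin{equation}\label{rule2}
\Delta\,(B^\dagger)^m\Omega=0,\qquad m=0,\dots,n-1 .
\end{equation}
We go through the five proposals of~\cite{Dv} in order.

\medskip
1) \emph{Massive neutrinos and higher spins.} Let the constituents move along the axis of the photon, so that $J$ is the spin projection on this axis. This includes the kinematics of Jordan and Berezinskii, with discrete or continuous momenta, and the equal momenta of~\cite{Dv}. The masses and the number of species are arbitrary.

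\begin{theorem}\label{t3}
Let the eigenvalues of $J$ on $\hh$ lie in $\{-s,\dots,s\}$, with $s$ half-odd, and let a bilinear $B^\dagger$ raise $J$ by one. If it obeys the Bose rule up to $n$, then $n\le2s$. For every such $s$ the value $n=2s$ is attained.
\end{theorem}

\begin{proof}
By (\ref{comm}), the equation $\Delta\Omega=0$ removes the constant and the pair terms from $\Delta$. With $R=\dG(T)$ we thus have
\[
[R^*,R]=\Delta+\dG(KK^*),
\]
and $\Delta$ conserves the number of fermions. The two-fermion component of $(B^\dagger)^m\Omega$ is $\chi_m=R^{m-1}\Pi^\dagger(K)\Omega$. So (\ref{rule2}) gives $\Delta\chi_m=0$, and hence
\begin{equation}\label{hypo}
\|\chi_{m+1}\|^2=\|R^*\chi_m\|^2+\langle\chi_m,\dG(KK^*)\chi_m\rangle,\qquad 1\le m\le n-1 .
\end{equation}
Both terms on the right are non-negative. We have $\|\chi_1\|=1$. For $m=1$ the last term is $\tr (KK^*)^2>0$, so $\chi_2\neq0$. For $m\ge2$ we have $\langle\chi_{m-1},R^*\chi_m\rangle=\|\chi_m\|^2$. Thus $\chi_m\ne0$ implies $R^*\chi_m\ne0$, and then $\chi_{m+1}\neq0$. By induction $\chi_n\ne0$. This is a state of two fermions with $J=n$, so $n\le2s$.

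For the equality take a mode $a$ with $J=s$ and modes $c_m$ with $J=m-s$, $m=1,\dots,2s$. Put
\[
B^\dagger=a^\dagger c_1^\dagger+\sum_{m=1}^{2s-1}\sqrt{m+1}\;c_{m+1}^\dagger c_m .
\]
Then $(B^\dagger)^m\Omega=\sqrt{m!}\,a^\dagger c_m^\dagger\Omega$ for $1\le m\le2s$, and (\ref{rule}) follows. If $a$ and $c_m$ have the momenta $k/2$ and $(m-\frac12)k$, then $B^\dagger$ also carries the momentum $k$.
\end{proof}

For ordinary neutrinos, massive or not, the rule therefore fails at the second photon.

\medskip
2) \emph{Bi-orthonormal states.} Let the anticommutator of annihilation and creation operators be a Hermitian matrix $G$, bounded with a bounded inverse but possibly indefinite. The relations of~\cite{Dv}, with $\delta_{\eta,-\eta'}$ in place of $\delta_{\eta\eta'}$, are of this type. Such an algebra is realized on the ordinary Fock space by keeping the $\psi_i^\dagger$ and taking $\sum_jG_{ij}\psi_j$ as the annihilation operators. The only change is that $B$ is replaced by an operator
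\begin{equation}\label{Bp}
B'=\Pi(K')+\dG(T'),\qquad \Pi(K')=\tfrac12\sum K'_{ij}\psi_i\psi_j ,
\end{equation}
with $K'$ antisymmetric and Hilbert--Schmidt and $T'$ bounded. We assume no relation between $(K',T')$ and $(K,T)$, so every metric is covered.

\begin{theorem}\label{t4}
Let $J$ and $B^\dagger$ be as in Theorem~\ref{t3}, and let $B'$ lower $J$ by one. Suppose that either $s=1/2$, or $K$ has finite rank. Then the rule (\ref{rule}), with $B'$ in place of $B$, cannot hold up to $n=2s+1$.
\end{theorem}

The rank of $K$ is finite, for instance, when $B^\dagger$ has a definite energy and only finitely many one-particle states lie below it.

\begin{proof}
Let $s=1/2$. The rule for $m=1$ gives $\tr K'K=2$. Both fermions of the pair have $J=1/2$, and $T$ cannot raise this value. Hence $(B^\dagger)^2\Omega=\Pi^\dagger(K)^2\Omega$. By (\ref{a1}) and (\ref{a2}), the two-fermion component of $B'(B^\dagger)^2\Omega$ is $2\Pi^\dagger(K-KK'K)\Omega$. The rule for $m=2$ then requires $KK'K=0$, so $(K'K)^2=0$. A trace class operator with zero square has zero trace, as one sees in a basis adapted to the closure of its range. This is a contradiction.

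Now let $K$ have finite rank and assume the rule up to $2s+1$. Put $\Delta_0=[B',B^\dagger]-1$ and $\Delta_{l+1}=[\Delta_l,B^\dagger]$. Then
\[
\Delta_0(B^\dagger)^m=\sum_{l=0}^m\binom ml(B^\dagger)^{m-l}\Delta_l ,
\]
and (\ref{rule2}) gives $\Delta_l\Omega=0$ for $l\le2s$. Each $\Delta_l$ is at most quadratic in the fermion operators and raises $J$ by $l$. So $\Delta_l=0$ for $l>2s$, and the rule holds for all $m$. In particular $B'^m(B^\dagger)^m\Omega=m!\,\Omega$. The vectors $(B^\dagger)^m\Omega$ are thus non-zero, and they are linearly independent because they have different $J$. But $T^{2s+1}=0$, so they all lie in the exterior algebra of the finite-dimensional space $\sum_{l\le2s}T^l\operatorname{ran}K$. This is impossible.
\end{proof}

\medskip
3) \emph{Massive photons and arbitrary motion.} Once the constituents leave the axis, their orbital angular momentum makes $J$ unbounded even for spin $1/2$. The preceding theorems are then silent, and one might hope to build the ladders (\ref{gen}) from orbital states. Invariance under all rotations forbids this.

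Let $SU(2)$ act on $\hh$ by a strongly continuous unitary representation. A \emph{multiplet} is a set of bilinears $B_m^\dagger$, $m=-\ell,\dots,\ell$, which transform by the representation of integer angular momentum $\ell$. Let $\mathcal D$ be the span of $\Omega$ and of all vectors $B_{m_1}^\dagger\cdots B_{m_n}^\dagger\Omega$.

\begin{theorem}\label{t5}
Let $\ell\ge1$.

(a) No multiplet satisfies $[B_m,B_{m'}^\dagger]=\delta_{mm'}$ and $[B_m^\dagger,B_{m'}^\dagger]=0$, even if these relations are required only on $\mathcal D$.

(b) Let the energy on $\hh$ be rotation invariant and strictly positive, with finitely many states below each level, as in a spherical cavity. Let the $B_m^\dagger$ raise it by $\omega$. Then there are no operators $B'_m$ of the form (\ref{Bp}), lowering it by $\omega$ and transforming by the dual representation, for which $[B'_m,B^\dagger_{m'}]=\delta_{mm'}$ and $[B'_m,B'_{m'}]=[B^\dagger_m,B^\dagger_{m'}]=0$ hold as operator identities.
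\end{theorem}

The proof is in Appendix B. Part (a) uses no Hamiltonian, and it allows infinitely many species of any masses and spins. The three states of a massive photon at rest form a multiplet with $\ell=1$. So a photon mass makes matters worse: the infinite tower of Theorem~\ref{t1} no longer helps.

Multipole wave packets of a massless photon with continuous momenta are also multiplets with $\ell\ge1$. Every other free Bose field has such wave packets as well, even the scalar one. Hence \emph{no free Bose field in three space dimensions, with continuous momenta and a rotation covariant realization, has creation operators of the form (\ref{bil})}.

\medskip
4) \emph{Linear polarization.} Theorems~\ref{t3} and~\ref{t4} concern a single circularly polarized mode. No definition of the linear polarizations can affect them.

\medskip
5) \emph{Neutrality.} For the same reason, these two theorems do not use (B5). Dropping it leaves room for the approximate bosons of~\cite{Perkins,BDP}, but not for exact ones.

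\section{Discussion and Conclusion}

A transverse photon which is bilinear in fermions and exactly Bose does exist. Among the conditions of Berezinskii, the one to give up is the restriction to spin $1/2$. Theorem~\ref{t3} measures the cost: exact behaviour for $n$ photons in one circularly polarized mode requires collinear constituents of spin at least $n/2$, and this is the best possible bound. The discrete normalization alone does not help, since that theorem holds for discrete momenta too.

The discrete normalization is nevertheless essential. In a box only the symmetries of the box survive, together with the helicity phases. If all null momenta are admitted, the whole Poincar\'e group acts by (\ref{wig}), but the space is non-separable and the action is not continuous. As $V\to\infty$ the smeared correlation functions of $F^{\mu\nu}$ tend to those of the Maxwell field, because their two-point functions are Riemann sums of the usual integrals. Theorem~\ref{t5} shows that a rotation covariant bilinear realization cannot survive this limit. We do not claim that the tower occurs in nature or that it admits local interactions. For bosonization in four dimensions with a different aim, see~\cite{LS}.

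Three cases lie outside our theorems. These are unbounded Raman kernels, composites of degree higher than two, and an indefinite metric with a pair kernel of infinite rank when the spins exceed $1/2$ or orbital motion is allowed. For bilinears with bounded kernels and a positive metric, the three questions of the Introduction are answered in full.

\section*{Appendix A}

The anticommutation relations give the standard formulas~\cite{Lund}
\begin{gather}
[\dG(T),\dG(T')]=\dG([T,T']),\qquad [\dG(T),\Pi^\dagger(K)]=\Pi^\dagger(TK+KT^t),\label{a1}\\
[\Pi(L),\Pi^\dagger(K)]=\tfrac12\tr LK-\dG(KL).\label{a2}
\end{gather}
The adjoint of $\Pi^\dagger(K)$ is $\Pi(K^*)$, and (\ref{comm}) follows. The same formulas show that the map
\begin{equation}\label{hat}
Q=\Pi^\dagger(K)+\dG(T)+\Pi(L)+\text{const}\quad\longmapsto\quad
\widehat Q=\begin{pmatrix}T&K\\L&-T^t\end{pmatrix}
\end{equation}
preserves commutators and adjoints. The matrix acts on $\mathcal H=\hh\oplus\overline\hh$. We label the two summands by $+$ and $-$, and write $P$ for the projection onto $\hh$.

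The bounded operators on $\mathcal H$ with Hilbert--Schmidt off-diagonal blocks form an algebra. On it the Schwinger term is
\[
\sigma(X,Y)=\tr X_{-+}Y_{+-}-\tr Y_{-+}X_{+-} .
\]
It is antisymmetric and obeys the cocycle identity familiar from~\cite{HH},
\begin{equation}\label{coc}
\sigma(XY,Z)+\sigma(YZ,X)+\sigma(ZX,Y)=0 .
\end{equation}
To check it, put $\alpha(X,Y,Z)=\tr X_{-+}Y_{++}Z_{+-}$ and $\beta(X,Y,Z)=\tr X_{--}Y_{-+}Z_{+-}$. Then
\[
\sigma(XY,Z)=\alpha(X,Y,Z)-\alpha(Z,X,Y)+\beta(X,Y,Z)-\beta(Y,Z,X),
\]
and the cyclic sum vanishes. We need two consequences:
\begin{align}
\sigma(XY,g)&=\sigma(YX,g)&&\text{if $g$ commutes with $X$ and $Y$},\label{c1}\\
\sigma(f,g^{r+1})&=(r+1)\,\sigma(fg^r,g)&&\text{if $g$ commutes with $f$}.\label{c2}
\end{align}
The first follows by subtracting from (\ref{coc}), with $Z=g$, the same identity with $X$ and $Y$ exchanged. The second follows by induction from $\sigma(f,g^{r+1})=\sigma(fg,g^r)+\sigma(fg^r,g)$.

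\section*{Appendix B}

Here we prove Theorem~\ref{t5}. Write $A_m=\widehat{B_m^\dagger}$. If $U$ is the representation of $SU(2)$ on $\hh$, then $U\oplus\overline U$ commutes with $P$, and the $A_m$ transform under it as a multiplet. A related obstruction is known for weighted shifts in $d$ variables with the full $U(d)$ symmetry~\cite{CY}. We have only $SU(2)$ and no shift structure.

Suppose that the relations of part (a) hold on $\mathcal D$.

\medskip
\emph{Step 1: reduction to commuting normal operators.} We use two published results. Every derivation of a von Neumann algebra is the commutator with an element of that algebra (Kadison--Sakai~\cite{KS}). If $X,Y$ are bounded and $[X,Y]$ commutes with $X$, then the spectrum of $[X,Y]$ is $\{0\}$ (Kleinecke--Shirokov~\cite{Kl}).

On $\mathcal D$ the operator $B_m$ acts as the derivative with respect to $B_m^\dagger$. So the $B_m$ preserve $\mathcal D$ and commute there. Consider the quadratic operators $Q$ of the form (\ref{hat}) such that both $Q$ and its adjoint annihilate $\mathcal D$. This set contains $[B_m,B_{m'}^\dagger]-\delta_{mm'}$, $[B_m^\dagger,B_{m'}^\dagger]$ and $[B_m,B_{m'}]$. It is stable under commutators with $B_m$ and $B_m^\dagger$. Its elements have $K=L=0$, because they and their adjoints annihilate $\Omega$. Hence their matrices commute with $P$.

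Let $\mathcal C$ be the set of bounded $X$ on $\mathcal H$ such that $X$ and all its iterated commutators with the $A_m$ and $A_m^*$ commute with $P$. It is weakly closed and self-adjoint, and it is an algebra by the Leibniz rule. So it is a von Neumann algebra. It is invariant under rotations and under commutators with the $A_m$ and $A_m^*$. By the last paragraph it contains all commutators among these operators.

By the Kadison--Sakai theorem $A_m=C_m+N_m$, with $C_m\in\mathcal C$ and $N_m$ in the commutant $\mathcal C'$. Averaging the linear map $A_m\mapsto C_m$ over $SU(2)$, we may assume that the $C_m$, and hence the $N_m$, transform as multiplets. For $X,Y\in\{A_m,A_m^*\}$ we have, in the obvious notation,
\[
[X,Y]=[C_X,C_Y]+[N_X,N_Y].
\]
Thus $[N_X,N_Y]$ lies in the centre $\mathcal C\cap\mathcal C'$. It is therefore normal and commutes with $N_X$. By the Kleinecke--Shirokov theorem it vanishes.

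So the $N_m$ and $N_m^*$ generate a commutative algebra $\mathcal P$ of polynomials. Since $C_m$ commutes with $P$, the off-diagonal blocks are unchanged: $(N_m)_{+-}=K_m$ and $(N_m)_{-+}=0$.

\medskip
\emph{Step 2: one axis.} Let $W$ be the span of the $N_m$; it carries the irreducible representation $\ell$. For a unit vector $\mathbf n$ write $W=\mathbb Cg_{\mathbf n}\oplus W_{\mathbf n}$. Here $g_{\mathbf n}\neq0$ is invariant under rotations about $\mathbf n$, and $W_{\mathbf n}$ is spanned by the vectors of non-zero weight. We claim that
\begin{equation}\label{loc}
\sigma(fu,g_{\mathbf n})=0\qquad\text{for all } f\in\mathcal P,\ u\in W_{\mathbf n}.
\end{equation}
We may take $u$ of weight $w\neq0$. Since $\sigma$ is rotation invariant, only the component $v$ of $f$ of weight $-w$ contributes. Let $e_\mu$, $\mu\in\frac12\mathbb Z$, be the spectral projections of the generator $J_{\mathbf n}$ on $\mathcal H$. They commute with $P$ and with $g_{\mathbf n}$, and their sum is the identity. Put $\gamma_\mu=\sigma(vu\,e_\mu,g_{\mathbf n})$. These numbers are the traces of the diagonal blocks of one trace class operator, so
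\[
\sum_\mu|\gamma_\mu|<\infty,\qquad\sum_\mu\gamma_\mu=\sigma(vu,g_{\mathbf n}).
\]
Apply (\ref{c1}) to $X=ue_\mu$ and $Y=ve_{\mu+w}$. Since $XY=vu\,e_{\mu+w}$ and $YX=vu\,e_\mu$, we get $\gamma_{\mu+w}=\gamma_\mu$. A summable periodic sequence is zero, which proves (\ref{loc}).

\medskip
\emph{Step 3: several axes.} Let $\mathbf z$ be the third axis and $g=g_{\mathbf z}=N_0$. By irreducibility and continuity, the $g_{\mathbf n}$ with $\mathbf n\neq\pm\mathbf z$ span $W$. Write
\[
g=\sum_{i=1}^r\alpha_i\,g_{\mathbf n_i},\qquad\mathbf n_i\neq\pm\mathbf z .
\]
The hyperplane $W_{\mathbf n}$ is the orthogonal complement of $g_{\mathbf n}$ for the invariant scalar product. If $W_{\mathbf n_i}=W_{\mathbf z}$, then $g$ would be invariant under rotations about two different axes, and hence under all rotations. This is impossible for $\ell\ge1$. So each $W_{\mathbf n_i}$ contains an element $u_i\in g+W_{\mathbf z}$.

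By (\ref{loc}) for the axes $\mathbf n_i$,
\[
\sigma(fu_1\cdots u_r,\,g)=\sum_i\alpha_i\,\sigma(fu_1\cdots u_r,\,g_{\mathbf n_i})=0 .
\]
By (\ref{loc}) for the axis $\mathbf z$, each $u_i$ on the left may be replaced by $g$. Hence $\sigma(fg^r,g)=0$ for all $f\in\mathcal P$. Take $f=(g^*)^{r+1}$ and use (\ref{c2}). Since $(g^{r+1})_{-+}=0$, we obtain
\[
\bigl\|(g^{r+1})_{+-}\bigr\|_{\rm HS}^2=\sigma\bigl((g^*)^{r+1},g^{r+1}\bigr)=0 .
\]
So $g^{r+1}$ commutes with $P$.

\medskip
\emph{Step 4: the contradiction.} Put $\rho=g^*g$. The operator $\rho^{r+1}=(g^*)^{r+1}g^{r+1}$ commutes with $P$, and so does its positive root $\rho$. Hence $\hh$ is the orthogonal sum of the closure of $\rho^r\hh$ and of $\hh\cap\ker\rho$. The operator $g^*\rho^r=(g^*)^{r+1}g^r$ maps $\hh$ into itself. Also $g^*$ vanishes on $\ker\rho$, because $g$ is normal. Therefore $g^*\hh\subset\hh$, which means $K_0=0$. This contradicts $\|B_0^\dagger\Omega\|=1$ and proves part (a).

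\medskip
\emph{Part (b).} Put $A'_m=\widehat{B'_m}$. The assumed identities make all the $A_m$ and $A'_m$ commute. Give $\overline\hh$ the negative of the energy on $\hh$, and let $\mathcal E\subset\overline\hh$ be the finite-dimensional subspace of energies in $(-\omega,0)$. The operator $A_{m'}$ maps $\mathcal E$ to the energies in $(0,\omega)$, so it equals $K_{m'}$ on $\mathcal E$. Similarly $A'_m$ equals $K'_m$ on the image. Moreover, $K_{m'}$ vanishes on the orthogonal complement of $\mathcal E$ in $\overline\hh$. The commuting operators $M_{mm'}=A'_mA_{m'}|_{\mathcal E}$ therefore satisfy
\begin{equation}\label{trM}
\tr M_{mm'}=\tr K'_mK_{m'}=2\delta_{mm'} .
\end{equation}
Their joint eigenvalues form a finite set of matrices $(z_{mm'})$, on which rotations act by conjugation. The group is connected, so it fixes each of these matrices. By Schur's lemma $z_{mm'}=\zeta\delta_{mm'}$. For $m\ne m'$, the identity $M_{mm}M_{m'm'}=M_{mm'}M_{m'm}$ gives $\zeta^2=0$. All the $M_{mm'}$ are thus nilpotent, in contradiction with (\ref{trM}). \qed

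\end{document}
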